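\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand\Z{\mathbb{Z}}
\newcommand\N{\mathbb{N}}
\newcommand\F{\mathbb{F}}
\newcommand\kk{\Bbbk}
\newcommand\fh{\mathfrak{h}}
\newcommand\cA{\mathcal{A}}
\newcommand\cB{\mathcal{B}}
\newcommand\cC{\mathcal{C}}
\newcommand\cE{\mathcal{E}}
\newcommand\cH{\mathcal{H}}
\newcommand\cK{\mathcal{K}}
\newcommand\cL{\mathcal{L}}
\newcommand\cV{\mathcal{V}}
\newcommand\cW{\mathcal{W}}
\newcommand\cX{\mathcal{X}}
\newcommand\cY{\mathcal{Y}}
\newcommand\Cat{\mathrm{Cat}_{\cV}}
\newcommand\id{\mathrm{Id}}
\newcommand\pj{\mathrm{proj}}
\newcommand\ev{\mathrm{ev}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\HOM}{HOM}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\END}{END}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ind}{Ind}
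\DeclareMathOperator{\grdim}{grdim}
\DeclareMathOperator*{\colim}{colim}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{eg}[theo]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Mackey towers categorify the twisted Heisenberg double}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rosso and Savage categorified the twisted Heisenberg double of a tower of graded superalgebras, assuming a Mackey isomorphism together with adjointness, duality and compatibility conditions. We show that the Mackey condition alone suffices, even when it is weakened to a filtration and the algebras are infinite dimensional. We then prove that the double is the Grothendieck ring of an idempotent complete monoidal triangulated category, acting by induction and restriction, if and only if the Mackey formula holds in the Grothendieck ring of endofunctors. For finite-dimensional towers with crossings, such as wreath product, nilCoxeter and Hecke algebras, we construct an explicit Krull--Schmidt categorification that acts faithfully. An example shows that the Mackey condition cannot be dropped.
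\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A graded Hopf algebra acts on itself by multiplication, and its dual acts on it by contraction. These operators generate the Heisenberg double. When the Hopf algebra is the Grothendieck group of a tower of algebras, the operators come from induction and restriction functors. Building on~\cite{BL09}, Savage and Yacobi~\cite{SY15} lifted the relations of the double to these functors. Rosso and Savage~\cite[Th.~5.7, Cor.~5.8]{RS15a} did the same for graded superalgebras, where one obtains the twisted double of~\cite{RS15b}. They assume that the algebras are finite dimensional, that an adjointness condition~(S1) and a Mackey isomorphism~(S2) hold, and that the tower is dualizing and compatible. Their categorification is a weak one. It is not idempotent complete, and its idempotent completion is in general too large, since it contains the projection onto each graded piece of Fock space.

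Later work has gone in two directions. Lai and Li~\cite{LL25} allow infinite-dimensional algebras with an anti-automorphism. They obtain the duality of Grothendieck groups without~(S1), and they lift the commutation relations in the case of nilHecke algebras. Idempotent complete categorifications have been found for particular towers. Brundan, Savage and Webster~\cite{BSW23} proved Khovanov's conjecture~\cite{Kho14} for symmetric groups. In~\cite{BSW21}, following~\cite{RS17}, they treated wreath products of a positively graded symmetric Frobenius superalgebra whose degree zero part is even and semisimple. Both results are in characteristic zero. See also~\cite{Qun25} for quantum boson algebras and~\cite{GG14} for a categorical double of semisimple Hopf categories.

In this paper we determine which towers categorify their double. After preliminaries in Sections~\ref{sec:double} and~\ref{sec:modules}, we define \emph{Mackey towers} in Section~\ref{sec:towers}. These satisfy a filtered form of~(S2), and no other condition is imposed. In Section~\ref{sec:weak} we extend the results of Rosso and Savage to all Mackey towers. Our main result, Theorem~\ref{theo:main}, states that the double has an \emph{idempotent complete} triangulated categorification if and only if its commutation relation holds among the classes of the induction and restriction functors. In particular, every Mackey tower has one.

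In Section~\ref{sec:crossings} we consider finite-dimensional towers whose Mackey isomorphism is given by crossings. For these, Theorem~\ref{theo:crossings} gives an explicit Krull--Schmidt categorification that acts faithfully, with a formula for all morphism spaces. As we explain in Section~\ref{sec:examples}, this covers every tower treated in~\cite{RS15a}, wreath products of arbitrary finite-dimensional superalgebras, and Hecke algebras at any parameter. Finally, in Section~\ref{sec:counter}, we give a tower that satisfies every hypothesis of~\cite{RS15a} except~(S2) and has no categorification.

These results have two limitations. The category in Theorem~\ref{theo:main} is built by a transfinite construction, and some of its objects act by zero; we do not know whether a faithful Krull--Schmidt categorification exists for every Mackey tower. Also, the category in Theorem~\ref{theo:crossings} records only one adjunction between induction and restriction. It is therefore not Khovanov's category, and we do not reprove the results of~\cite{BSW21,BSW23}.

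Several of our tools come from elsewhere. Pairing left modules with right modules is as in~\cite{KL09,LL25}, and shifted coproducts appear in~\cite[\S5]{RS15b}. Treating fully faithful functors as cofibrations, and combining this with an Eilenberg swindle, is an idea of Ramzi, Sosnilo and Winges~\cite{RSW25}. The lax module functors of Section~\ref{sec:crossings} are a form of the Tambara modules studied in~\cite{PS08}.

\subsection*{Notation}

Fix a field $\F$ of characteristic different from two and a monoid $\Lambda\cong\N^r$ with its usual partial order. Put $\Gamma=\Z\times\Z_2$ and $\Z_{q,\pi}=\Z[q^{\pm1},\pi]/(\pi^2-1)$, and write $c^{\gamma}=q^n\pi^\epsilon$ for $\gamma=(n,\epsilon)\in\Gamma$. The ring $\kk$ is either $\Z_{q,\pi}$ or its localization $\Z_{q,\pi}[(1+\pi)^{-1}]=\Z[\frac12,q^{\pm1}]$. We write $\cK_0(\cX)$ for the Grothendieck group of a category $\cX$, and a subscript $\kk$ denotes extension of scalars.

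\section{The twisted Heisenberg double}\label{sec:double}

We first define the double without a compatibility condition. Let $H^+=\bigoplus_{\lambda\in\Lambda}H^+_\lambda$ be a connected graded $\kk$-algebra and coalgebra whose graded pieces are free of finite rank. Let $\chi=(\chi',\chi'')$ be a pair of biadditive maps $\Lambda\times\Lambda\to\Gamma$, extended biadditively to differences. We call $H^+$ a \emph{$\chi$-twisted bialgebra} if, in Sweedler notation,
\begin{equation}\label{eq:bialg}
\Delta(ab)=\sum c^{\chi'(|a_2|,|b_1|)+\chi''(|a_1|,|b_2|)}\,a_1b_1\otimes a_2b_2 .
\end{equation}
Assume this, and let $H^-$ be the graded dual, so that $\langle xy,a\rangle=\langle x\otimes y,\Delta a\rangle$ and $\langle\Delta x,a\otimes b\rangle=\langle x,ab\rangle$. Let $\ell_a$ denote left multiplication by $a\in H^+$. For homogeneous $x\in H^-$ and $a\in H^+$, define
\[
x^*(a)=\sum\langle x,a_2\rangle a_1,\qquad x^\perp(a)=c^{-\chi'(|x|,|a|-|x|)}x^*(a).
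\]
Put $\omega(\lambda,\mu)=\chi''(\lambda,\mu)-\chi'(\mu,\lambda)$.

\begin{prop}\label{prop:double}
We have $\ell_a\ell_b=\ell_{ab}$, $x^\perp y^\perp=c^{-\chi'(|y|,|x|)}(xy)^\perp$, and
\begin{equation}\label{eq:cross}
x^\perp\ell_a=\sum c^{\omega(|a|-|x_1|,|x_2|)}\,\ell_{x_1^\perp(a)}\,x_2^\perp .
\end{equation}
The map $H^+\otimes H^-\to\End_\kk H^+$, $a\otimes x\mapsto\ell_ax^\perp$, is injective.
\end{prop}

\begin{proof}
The first identity is clear, and the second follows from $x^*y^*=(xy)^*$. Write $\mu=|a|$, $\lambda=|b|$, $\alpha=|x_1|$ and $\beta=|x_2|$. By~\eqref{eq:bialg},
\[
x^*(ab)=\sum c^{\chi'(\alpha,\lambda-\beta)+\chi''(\mu-\alpha,\beta)}x_1^*(a)\,x_2^*(b).
\]
This gives~\eqref{eq:cross}, because biadditivity yields
\begin{multline}\label{eq:shift}
\chi'(\alpha,\lambda-\beta)+\chi''(\mu-\alpha,\beta)-\chi'(\alpha+\beta,\mu+\lambda-\alpha-\beta)\\
=\omega(\mu-\alpha,\beta)-\chi'(\alpha,\mu-\alpha)-\chi'(\beta,\lambda-\beta).
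\end{multline}
Given a nonzero element of $H^+\otimes H^-$, choose a minimal $\nu$ for which its component in $H^+\otimes H^-_\nu$ is nonzero. Only this component acts nontrivially on $H^+_\nu$, and it acts by $b\mapsto\sum_i\langle x_i,b\rangle a_i$ if it equals $\sum_i a_i\otimes x_i$. This map is nonzero since the pairing is perfect.
\end{proof}

\begin{defin}[Twisted Heisenberg double]
The \emph{twisted Heisenberg double} $\fh$ is the subalgebra of $\End_\kk H^+$ spanned by the operators $\ell_ax^\perp$. The $\fh$-module $H^+$ is its \emph{Fock space}.
\end{defin}

\begin{rem}\label{rem:compare}
For the pairing attached to a tower, the compatibility condition of~\cite{RS15a} asks for a twist with $\chi'=0$. For such a twist $x^\perp=x^*$, and $\fh$ is the double of~\cite{RS15a}, realized on its faithful Fock space. In general, $\fh$ is obtained in the same way from the coproduct $a\mapsto\sum c^{-\chi'(|a_2|,|a_1|)}a_1\otimes a_2$, whose twist is $(0,\omega)$.
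\end{rem}

\section{Supermodules over graded superalgebras}\label{sec:modules}

All algebras and modules are $\Gamma$-graded, and tensor products follow the Koszul sign rule. The shift by $\gamma\in\Gamma$ is written $\{\gamma\}$, and $\Pi$ is the parity shift. Morphisms have degree zero, while $\HOM$ and $\END$ include maps of all degrees. Functors and natural transformations are required to commute with tensoring by finite-dimensional graded superspaces, as those coming from bimodules do.

Call a superalgebra $B$ \emph{admissible} if its homogeneous components are finite dimensional and vanish in sufficiently negative degrees, and if, for each simple module $L$, the superalgebra $\END(L)$ is either $\F$ (type $\mathsf M$) or a rank one Clifford superalgebra (type $\mathsf Q$). The condition on $\END(L)$ is automatic when $\F$ is algebraically closed. As in~\cite{RS15a}, we invert $1+\pi$ in $\kk$ exactly when type $\mathsf Q$ occurs among the algebras under consideration.

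We recall some standard facts; compare~\cite[\S12.2]{Kle05} and~\cite[\S2.5]{KL09}. Since the degree zero part of $B$ is finite dimensional, $1$ is a finite sum of primitive idempotents $e$. Up to shift, the simple modules are the unique simple quotients $L$ of the modules $Be$, and the indecomposable finitely generated projective right modules are the $eB$. Each $L$ is finite dimensional, since it is bounded below and is generated by any nonzero homogeneous vector.

Let $G_0(B)$ be the Grothendieck group of finite-dimensional left modules, and $K_0(B)$ that of finitely generated projective \emph{right} modules, both with scalars extended to $\kk$. They are free of finite rank. The pairing
\[
\langle[P],[M]\rangle=\grdim(P\otimes_BM)
\]
is perfect, because $\grdim eL\in\{1,1+\pi\}$ and $e$ kills the other simple modules. The duality $P\mapsto P^\vee=\HOM_B(P,B)$ identifies it with the pairing used in~\cite{RS15a}.

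To treat both types together, put $U=\F$ if $\kk=\Z_{q,\pi}$, and $U=\F^{2|2}$ otherwise. Then $\grdim U$ is a unit of $\kk$.

\begin{lem}\label{lem:clifford}
Let $D$ be a finite-dimensional graded division superalgebra, and let $D'=\END(L)$ with $L$ as above. Then $D\otimes D'$ is a simple superalgebra. If $Z$ is a simple module over it, then $Z\otimes U$ is a direct sum of shifts of the regular module.
\end{lem}

\begin{proof}
This is clear if $D'=\F$. Otherwise $D'$ is a central simple superalgebra, so $D\otimes D'$ is simple. It lies in $\Z$-degree zero and has dimension two over $D$. Hence, up to shift, its regular module is $Z$, $Z\oplus Z$ or $Z\oplus\Pi Z$.
\end{proof}

\begin{lem}\label{lem:kunneth}
Let $B$ and $B'$ be admissible. If $Z$ is a simple, respectively finitely generated projective, $(B\otimes B')$-module, then $Z\otimes U$ is a direct sum of outer tensor products of simple, respectively projective, modules. The outer tensor product gives isomorphisms $G_0(B)\otimes G_0(B')\cong G_0(B\otimes B')$ and $K_0(B)\otimes K_0(B')\cong K_0(B\otimes B')$.
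\end{lem}

\begin{proof}
Modulo its radical, $B\otimes B'$ is a product of matrix superalgebras over the algebras $\END(L)\otimes\END(L')$. So Lemma~\ref{lem:clifford} gives the claim for simple modules, and the claim for projective modules follows by taking projective covers. The two maps are therefore surjective. They are injective because they respect the pairings.
\end{proof}

\section{Mackey towers}\label{sec:towers}

\begin{defin}[Tower]
A \emph{tower} is a $\Lambda$-graded associative unital superalgebra $A=\bigoplus_\lambda A_\lambda$ with the following properties.
\begin{enumerate}
\item Each $A_\lambda$ is an admissible superalgebra under a second multiplication, with unit $1_\lambda$, and $A_0=\F$.
\item The product of $A$ gives homomorphisms $A_{\mu,\lambda}:=A_\mu\otimes A_\lambda\to A_{\mu+\lambda}$, not necessarily unital. We write $1_{\mu,\lambda}$ for the image of the unit.
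\item The right module $A_{\mu+\lambda}1_{\mu,\lambda}$ and the left module $1_{\mu,\lambda}A_{\mu+\lambda}$ are finitely generated and projective over $A_{\mu,\lambda}$.
\end{enumerate}
\end{defin}

This includes the towers of~\cite[Def.~4.1]{RS15a}, whose simple modules are of type $\mathsf M$ or $\mathsf Q$. Let $\cC$ be the direct sum of the categories of finite-dimensional left $A_\lambda$-modules. We have exact induction and restriction functors
\[
\nabla_{\mu,\lambda}=A_{\mu+\lambda}1_{\mu,\lambda}\otimes_{A_{\mu,\lambda}}-,\qquad\Delta_{\mu,\lambda}=1_{\mu,\lambda}(-).
\]
The product $M\star N=\nabla_{\mu,\lambda}(M\boxtimes N)$ makes $\cC$ monoidal. We define $P\star Q$ for right modules in the same way. By Lemma~\ref{lem:kunneth}, induction and restriction give products and coproducts on
\[
H^+=\bigoplus_\lambda G_0(A_\lambda)\qquad\text{and}\qquad H^-=\bigoplus_\lambda K_0(A_\lambda).
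\]
Associativity of the tensor product gives
\[
(P\star Q)\otimes_{A_{\mu+\lambda}}M\cong(P\boxtimes Q)\otimes_{A_{\mu,\lambda}}1_{\mu,\lambda}M,\qquad
P\otimes_{A_{\mu+\lambda}}(M\star N)\cong P1_{\mu,\lambda}\otimes_{A_{\mu,\lambda}}(M\boxtimes N).
\]
Thus $H^-$ is the graded dual of $H^+$ for every tower. This is why we need neither~(S1) nor the dualizing hypothesis.

Fix $\chi$ as in Section~\ref{sec:double}. For $\mathbf m=(\mu_1,\mu_2,\lambda_1,\lambda_2)\in\Lambda^4$, let $X_{\mathbf m}$ be the bimodule representing the functor
\[
(\nabla_{\mu_1,\lambda_1}\boxtimes\nabla_{\mu_2,\lambda_2})\,S_{23}\,(\Delta_{\mu_1,\mu_2}\boxtimes\Delta_{\lambda_1,\lambda_2})\{\chi'(\mu_2,\lambda_1)+\chi''(\mu_1,\lambda_2)\},
\]
where $S_{23}$ exchanges the two middle factors. It is projective as a right module, and it has a canonical generator, namely the tensor product of the idempotents involved.

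\begin{defin}[Mackey tower]\label{def:mackey}
A tower is \emph{Mackey}, with twist $\chi$, if there is a total order on $\Lambda$ with the following property. Whenever $\mu+\lambda=\nu_1+\nu_2$, the bimodule $1_{\nu_1,\nu_2}A_{\mu+\lambda}1_{\mu,\lambda}$ has a filtration whose subquotients are the $X_{\mathbf m}$ with $\mu_1+\mu_2=\mu$, $\lambda_1+\lambda_2=\lambda$ and $\mu_i+\lambda_i=\nu_i$, taken in the order of $\mu_2$.
\end{defin}

Condition~(S2) of~\cite{RS15a} is the case in which the filtration splits and $\chi$ takes values in a cyclic subgroup of $\Gamma$. For a Mackey tower, passing to Grothendieck groups gives~\eqref{eq:bialg}. Whenever~\eqref{eq:bialg} holds, we write $\fh(A)$ for the resulting double.

\section{Categorification of the double and its Fock space}\label{sec:weak}

Assume that $H^+$ is a $\chi$-twisted bialgebra. From now on, $P$ and $Q$ denote finitely generated projective right modules. For an $A_\mu$-module $M\in\cC$ and an $A_\nu$-module $P$, define exact endofunctors of $\cC$ by
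\[
\Ind_MN=M\star N,\qquad\Res_PN=\big(P\otimes_{A_\nu}\Delta_{\lambda-\nu,\nu}N\big)\{-\chi'(\nu,\lambda-\nu)\},
\]
where $N$ is an $A_\lambda$-module and $\Res_PN=0$ unless $\nu\le\lambda$. They induce $\ell_{[M]}$ and $[P]^\perp$ on $H^+$. For a finitely generated projective right $A_{\alpha,\beta}$-module $Z$, we also define
\begin{multline*}
T_M(Z)(N)=\nabla_{\mu-\alpha,\lambda-\beta}\big(Z\otimes_{A_{\alpha,\beta}}(\Delta_{\mu-\alpha,\alpha}M\boxtimes\Delta_{\lambda-\beta,\beta}N)\big)\\
\{-\chi'(\alpha,\mu-\alpha)-\chi'(\beta,\lambda-\beta)\}.
\end{multline*}
This is additive in $Z$, and
\begin{equation}\label{eq:T}
T_M(P'\boxtimes P'')\cong\Ind_{\Res_{P'}M}\Res_{P''}.
\end{equation}

\begin{theo}\label{theo:weak}
Let $P$ and $Q$ be modules over $A_\nu$ and $A_\rho$, respectively. Then
\begin{equation}\label{eq:easy}
\Ind_M\Ind_N\cong\Ind_{M\star N},\qquad\Res_P\Res_Q\cong\Res_{P\star Q}\{-\chi'(\rho,\nu)\}.
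\end{equation}
If $A$ is Mackey, then $\Res_P\Ind_M$ has a finite filtration with subquotients
\begin{equation}\label{eq:pieces}
T_M(P1_{\alpha,\beta})\{\omega(\mu-\alpha,\beta)\},\qquad\alpha+\beta=\nu,\quad\alpha\le\mu.
\end{equation}
This filtration splits if those of Definition~\ref{def:mackey} do.
\end{theo}

\begin{proof}
The isomorphisms~\eqref{eq:easy} follow from transitivity of induction and restriction, with the shift computed as in Proposition~\ref{prop:double}. The subquotients in Definition~\ref{def:mackey} are projective right modules, so they give a filtration of $\Delta_{\mu+\lambda-\nu,\nu}(M\star N)$ that is natural in $N$. Its order does not depend on $\lambda$. Apply the exact functor $P\otimes_{A_\nu}-$ and use
\[
P\otimes_{A_\nu}\nabla_{\alpha,\beta}(-)\cong P1_{\alpha,\beta}\otimes_{A_{\alpha,\beta}}-.
\]
The subquotient with $(\mu_2,\lambda_2)=(\alpha,\beta)$ becomes a shift of $T_M(P1_{\alpha,\beta})(N)$, and the shift is given by~\eqref{eq:shift}.
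\end{proof}

\begin{cor}\label{cor:weak}
Let $A$ be a Mackey tower. Let $\cW$ be the full subcategory of $\End(\cC)$ generated by the $\Ind_M$ and $\Res_P$ under composition, shifts, direct sums and extensions. Then the action on $H^+$ gives an isomorphism $\cK_0(\cW)_\kk\cong\fh(A)$. Extensions may be omitted if the Mackey filtrations split.
\end{cor}

\begin{proof}
The rule $[M]\otimes[P]\mapsto[\Ind_M\Res_P]$ defines a map $H^+\otimes H^-\to\cK_0(\cW)_\kk$. Tensor the filtration of Theorem~\ref{theo:weak} with $U$. By Lemma~\ref{lem:kunneth} and~\eqref{eq:T}, its subquotients become direct sums of functors $\Ind_{M'}\Res_{P'}$, and we obtain relation~\eqref{eq:cross} in $\cK_0(\cW)_\kk$. Together with~\eqref{eq:easy}, this shows that the map is surjective. Its composite with the action on $H^+$ is an isomorphism onto $\fh(A)$, by Proposition~\ref{prop:double}.
\end{proof}

\begin{rem}\label{rem:left}
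We have restricted on the right, as in~\cite{RS15a}. There is also a \emph{left-hand convention}, in which $P$ is contracted with the first factor of $\Delta_{\nu,\lambda-\nu}N$. This replaces the coproduct of $H^+$ and the product of $H^-$ by their opposites, and exchanges $\chi'$ with $\chi''$. Sections~\ref{sec:weak} and~\ref{sec:main} hold in either convention, with the same proofs.
\end{rem}

\section{Idempotent complete categorification}\label{sec:main}

In this section, triangulated categories are enhanced to stable $\infty$-categories. Let $\cV$ be the bounded derived category of finite-dimensional graded superspaces. It is rigid symmetric monoidal, and $\cK_0(\cV)=\Z_{q,\pi}$. Let $\cE(A)$ be the monoidal category of exact $\cV$-linear endofunctors of $D^b(\cC)$. It is idempotent complete, it contains the functors $\Ind_M$ and $\Res_P$, and its Grothendieck ring acts on $H^+$.

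\begin{defin}[Categorification]\label{def:cat}
A \emph{categorification} of $\fh(A)$ is a $\cV$-linear monoidal stable category $\cH$, together with an exact $\cV$-linear monoidal functor $\Phi\colon\cH\to\cE(A)$, such that
\begin{enumerate}
\item the essential image of $\Phi$ contains all $\Ind_M$ and $\Res_P$;
\item the action on $H^+$ gives an isomorphism $\cK_0(\cH)_\kk\cong\fh(A)$.
\end{enumerate}
\end{defin}

\begin{theo}\label{theo:main}
Let $A$ be a tower for which $H^+$ is a $\chi$-twisted bialgebra. The following are equivalent.
\begin{enumerate}
\item[(a)] Relation~\eqref{eq:cross} holds in $\cK_0(\cE(A))_\kk$, with $\ell_{[M]}$ read as $[\Ind_M]$ and $[P]^\perp$ read as $[\Res_P]$.
\item[(b)] The algebra $\fh(A)$ has a categorification.
\item[(c)] The algebra $\fh(A)$ has an idempotent complete categorification.
\end{enumerate}
These conditions hold for every Mackey tower.
\end{theo}

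The difficulty is to impose relations on a Grothendieck ring without creating new idempotents. We do this by adjoining objects along fully faithful functors, whose effect on $K$-theory can be computed.

Let $\Cat$ be the $\infty$-category of small idempotent complete $\cV$-linear stable categories. It is presentably symmetric monoidal under $\otimes=\otimes_\cV$; see~\cite[\S4]{HSS17}. Its associative algebras are the monoidal such categories. For a fully faithful functor $\cA\to\cB$ we write $\cB/\cA$ for the cofiber in $\Cat$, which is the idempotent completion of the Verdier quotient. We use three known facts.

\begin{enumerate}
\item[(F1)] Fully faithful functors in $\Cat$ are stable under pushout~\cite[\S2]{RSW25} and under tensoring with any object~\cite[\S4]{HSS17}.
\item[(F2)] Nonconnective $K$-theory $K$ sends $\cA\to\cB\to\cB/\cA$ to a cofiber sequence of spectra, preserves filtered colimits, and is lax symmetric monoidal~\cite{BGT13,BGT14}. On $\Cat$ we have $\pi_0K=\cK_0$.
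\item[(F3)] Let $\cH$ be an algebra in $\Cat$, and let $i\colon\cA\to\cB$ and $\cA\to\cH$ be morphisms of $\Cat$. Let $\cH'$ be the pushout of algebras $\cH\sqcup_{\mathrm{Free}(\cA)}\mathrm{Free}(\cB)$. Then $\cH'=\colim_n\cH_n$, where $\cH_0=\cH$ and $\cH_{n-1}\to\cH_n$ is a pushout of $\cH^{\otimes(n+1)}\otimes i^{\square n}$. Here $i^{\square n}$ is the $n$-fold pushout product, and the map $\cH^{\otimes(n+1)}\otimes\cB^{\otimes n}\to\cH'$ is the alternating product $h_0b_1h_1\dotsm b_nh_n$.
\end{enumerate}
Fact~(F3) is the filtration of Schwede and Shipley~\cite[proof of Lem.~6.2]{SS00}. It applies to $\Cat$ because every presentably symmetric monoidal $\infty$-category is represented by a monoidal model category in which algebras can be rectified; see~\cite[Ths.~1.1 and~2.5]{NS17} and~\cite{PS18}.

\begin{lem}\label{lem:box}
The pushout product of fully faithful functors $\cA\to\cB$ and $\cA'\to\cB'$ is fully faithful, with cofiber $(\cB/\cA)\otimes(\cB'/\cA')$.
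\end{lem}

\begin{proof}
The formula for the cofiber holds because $\otimes$ preserves colimits in each variable. Now pass to ind-completions. Since $\cV$ is rigid, both functors acquire $\cV$-linear right adjoints that preserve colimits. These give commuting exact colocalizations $e$ and $e'$ of the ind-completion of $\cB\otimes\cB'$, onto those of $\cA\otimes\cB'$ and $\cB\otimes\cA'$.

The ind-completion of a pushout is the pullback along right adjoints. So an object of the source consists of objects $X\simeq eX$ and $X'\simeq e'X'$ with an equivalence $e'X\simeq eX'$. The pushout product sends it to $Y=X\sqcup_{eX'}X'$, and the right adjoint sends $Y$ to $(eY,e'Y)$. As $eY\simeq X$ and $e'Y\simeq X'$, the unit of the adjunction is invertible.
\end{proof}

Call $\cX\in\Cat$ \emph{cellular} if $K(\cX)$ is connective and the map
\[
K(\cX)\otimes_{K(\cV)}K(\cY)\to K(\cX\otimes\cY)
\]
is an equivalence for all $\cY$. The category $\cV$ is cellular, since $K(\cV)=\bigoplus_\Gamma K(\F)$. Cellular categories are closed under tensor products and filtered colimits. If $\cA\to\cB$ is fully faithful and $\cA$ is cellular, then (F1) and (F2) show that $\cB$ is cellular if and only if $\cB/\cA$ is. By connectivity, for cellular $\cX$ and $\cY$ we have
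\begin{equation}\label{eq:K0tensor}
\cK_0(\cX\otimes\cY)\cong\cK_0(\cX)\otimes_{\Z_{q,\pi}}\cK_0(\cY).
\end{equation}

\begin{lem}\label{lem:cell}
In the setting of \textup{(F3)}, suppose that $i$ is fully faithful and that $\cA$, $\cB$ and $\cH$ are cellular. Then $\cH'$ is cellular, and the ring $\cK_0(\cH')$ is generated by the images of $\cK_0(\cH)$ and $\cK_0(\cB)$.
\end{lem}

\begin{proof}
By (F1) and Lemma~\ref{lem:box}, the functor $\cH_{n-1}\to\cH_n$ is fully faithful, with cellular cofiber $\cH^{\otimes(n+1)}\otimes(\cB/\cA)^{\otimes n}$. Hence all the $\cH_n$ are cellular, and so is $\cH'$. The map $\cK_0(\cB)\to\cK_0(\cB/\cA)$ is surjective, since $\pi_{-1}K(\cA)=0$. By~\eqref{eq:K0tensor}, the right-hand term of the exact sequence
\[
\cK_0(\cH_{n-1})\to\cK_0(\cH_n)\to\cK_0\big(\cH^{\otimes(n+1)}\otimes(\cB/\cA)^{\otimes n}\big)
\]
is spanned by the images of the products $h_0b_1h_1\dotsm b_nh_n$, with $h_j\in\cK_0(\cH)$ and $b_j\in\cK_0(\cB)$. The result follows by induction on $n$ and passage to the colimit.
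\end{proof}

\begin{prop}\label{prop:lift}
Let $\cE$ be an algebra in $\Cat$, and let $R\subseteq\cK_0(\cE)$ be a $\Z_{q,\pi}$-subalgebra. There is a morphism of algebras $\Phi\colon\cH\to\cE$ in $\Cat$ that induces an isomorphism $\cK_0(\cH)\cong R$, and whose essential image consists of all objects with class in $R$.
\end{prop}

\begin{proof}
Call a morphism of algebras $\Phi\colon\cH\to\cE$ \emph{good} if $\cH$ is cellular and $\cK_0(\cH)$ maps into $R$. The unit $\cV\to\cE$ is good, and so is a filtered colimit of good morphisms. We enlarge a good $\Phi$ in two ways. In both we apply (F3) with $\cA=\cV$, so that a morphism $\cA\to\cH$ is just an object of $\cH$.

First, suppose we are given $X\in\cH$ and $g\colon\Phi X\to Y$ with $[Y]\in R$. Let $\cB\in\Cat$ be freely generated by an arrow, and let $i$ be the inclusion of its source. Then $i$ is fully faithful and $\cB/\cA\simeq\cV$. So $\cB$ is cellular, and $\cK_0(\cB)$ is spanned by the source and target. Attach $\cB$ along $X$, and extend $\Phi$ by sending the arrow to $g$. By Lemma~\ref{lem:cell}, the extension is good. In it, $g$ lifts to a morphism out of $X$.

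Second, suppose we are given $Z\in\cH$ with $\Phi Z\simeq0$. Let $\cB\supset\cV$ be the derived category of complexes of graded superspaces with cohomology of at most countable dimension. The $\cV$-linear endofunctor $W=(-)^{\oplus\N}$ of $\cB$ satisfies $W\simeq\id\oplus W$. Hence $K(\cB\otimes\cY)=0$ for all $\cY$, and $\cB$ is cellular. Attach $\cB$ along $Z$, and extend $\Phi$ by zero on $\cB$. The extension is again good. In it we have $[Z]=0$, because $\cK_0(\cB)=0$.

Start with $\cH^0=\cV$. Given $\cH^m$, well-order the equivalence classes of all data $(X,g)$ and $Z$ as above in $\cH^m$. Perform the attachments in this order, taking colimits at limit ordinals, and call the result $\cH^{m+1}$. Let $\cH=\colim_m\cH^m$. Every object of $\cH$ comes from some $\cH^m$. Hence $\Phi\colon\cH\to\cE$ is good and has two further properties.
\begin{enumerate}
\item[(i)] Every $g\colon\Phi X\to Y$ with $[Y]\in R$ lifts to a morphism out of $X$.
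\item[(ii)] If $\Phi Z\simeq0$, then $[Z]=0$.
\end{enumerate}

Let $\cE_R\subseteq\cE$ be the full subcategory of objects with class in $R$. Taking $X=0$ in~(i) shows that $\cE_R$ is the essential image of $\Phi$. Suppose that $\Phi X_1\simeq Y\simeq\Phi X_2$. Lift the resulting map $\Phi(X_1\oplus X_2)\to Y$ to a morphism $X_1\oplus X_2\to X'$. The cofibers of the two maps $X_j\to X'$ are killed by $\Phi$, so $[X_1]=[X']=[X_2]$ by~(ii).

Sending $Y\in\cE_R$ to the class of any lift is therefore well defined. It is additive on cofiber sequences, by~(i). So it defines an inverse to $\cK_0(\cH)\to\cK_0(\cE_R)$. Finally, $\cE_R$ is dense in $\cE$, since it contains $Y\oplus Y[1]$ for all $Y$. By Thomason's theorem on dense subcategories~\cite[Th.~2.1, Cor.~2.3]{Tho97}, $\cK_0(\cE_R)$ maps isomorphically onto $R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Clearly (c) implies (b). If (b) holds, then
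\[
\fh(A)\cong\cK_0(\cH)_\kk\to\cK_0(\cE(A))_\kk
\]
is an algebra homomorphism sending $\ell_{[M]}$ to $[\Ind_M]$ and $[P]^\perp$ to $[\Res_P]$. This gives~(a).

Assume (a). By~\eqref{eq:easy} and Proposition~\ref{prop:double}, the rule $\ell_{[M]}[P]^\perp\mapsto[\Ind_M\Res_P]$ defines an algebra homomorphism $\iota\colon\fh(A)\to\cK_0(\cE(A))_\kk$. Its composite with the action on $H^+$ is the inclusion of $\fh(A)$. Let $R\subseteq\cK_0(\cE(A))$ be the preimage of $\iota(\fh(A))$. Since $\kk$ is a localization of $\Z_{q,\pi}$, we have $R_\kk=\iota(\fh(A))$. Proposition~\ref{prop:lift} now gives~(c).

For a Mackey tower, (a) follows from Corollary~\ref{cor:weak}, because short exact sequences in $\cW$ become cofiber sequences in $\cE(A)$.
\end{proof}

\section{Towers with crossings}\label{sec:crossings}

In the familiar examples, the Mackey isomorphism comes from crossing one block of strands over another. In that case there is an explicit additive categorification.

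\begin{defin}[Crossings]
A Mackey tower with $\chi''=0$ \emph{has crossings} if there are elements $\tau_{\alpha,\beta}\in1_{\beta,\alpha}A_{\alpha+\beta}1_{\alpha,\beta}$ with the following property. Each bimodule $1_{\nu_1,\nu_2}A_{\mu+\lambda}1_{\mu,\lambda}$ is isomorphic to the direct sum of the $X_{\mathbf m}$ of Definition~\ref{def:mackey}, by an isomorphism under which the canonical generator of $X_{\mathbf m}$ corresponds to $1_{\mu_1}\otimes\tau_{\mu_2,\lambda_1}\otimes1_{\lambda_2}$.
\end{defin}

No braid relations are assumed. In this section, $A$ is a tower of \emph{finite-dimensional} superalgebras with crossings, and we use the left-hand convention of Remark~\ref{rem:left}. Since $\chi''=0$, the definition of $\Res_P$ involves no shift, and $\Res_P$ is right adjoint to $\Ind_{P^\vee}$.

Let $\cL$ be the category of \emph{lax module endofunctors} of $\cC$. An object is an endofunctor $F$ with natural maps
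\[
\theta\colon F(N)\star X\to F(N\star X),\qquad N,X\in\cC,
\]
that are associative and unital in $X$. Morphisms are the natural transformations that commute with $\theta$. This category is monoidal under composition. Since $\star$ is exact, it is also abelian, with kernels and cokernels computed pointwise. The forgetful functor $\cL\to\End(\cC)$ is faithful and monoidal.

We regard $\Ind_M$ as an object of $\cL$ by means of the associator. For $\Res_P$ and $T_M(Z)$, we define $\theta$ on generators by
\begin{equation}\label{eq:theta}
(p\otimes n)\otimes x\mapsto p\otimes(n\otimes x),\qquad(z\otimes m\otimes n)\otimes x\mapsto z\otimes m\otimes(n\otimes x).
\end{equation}
These formulas show that~\eqref{eq:T} and~\eqref{eq:easy}, in their left-hand forms, are isomorphisms in $\cL$. The next lemma is a case of the enriched Yoneda lemma.

\begin{lem}\label{lem:yoneda}
For $F\in\cL$, we have $\HOM_\cL(\Ind_M\Res_P,F)\cong\HOM_\cC(M,F(P^\vee))$.
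\end{lem}

\begin{proof}
Let $\ev\colon P^\vee\star\Res_PN\to N$ and $u\colon\F\to\Res_PP^\vee$ be given by the adjunction. To a morphism $\phi$ we associate $g=\phi_{P^\vee}\circ(1_M\star u)$. To $g\colon M\to F(P^\vee)$ we associate the composite
\[
M\star\Res_PN\xrightarrow{g\star1}F(P^\vee)\star\Res_PN\xrightarrow{\theta}F(P^\vee\star\Res_PN)\xrightarrow{F(\ev)}F(N).
\]
This commutes with $\theta$, by associativity and the identity $\ev\circ(1\star\theta)=\ev\star1$. Starting from $g$ we recover $g$, because $\theta$ is unital and $\ev\circ(1\star u)$ is the identity. Starting from $\phi$ we recover $\phi$, because $\phi$ is natural, $\phi$ commutes with $\theta$, and
\[
\Res_PN\xrightarrow{u\star1}\Res_PP^\vee\star\Res_PN\xrightarrow{\theta}\Res_P(P^\vee\star\Res_PN)\xrightarrow{\Res_P(\ev)}\Res_PN
\]
is the identity.
\end{proof}

\begin{defin}[$\cH(A)$ and $\cH_\pj(A)$]
Let $\cH(A)$ be the full subcategory of $\cL$ consisting of the summands of finite direct sums of objects $\Ind_M\Res_P$. Define $\cH_\pj(A)$ in the same way, allowing only projective $M$. We form $\cK_0(\cH(A))$ using the short exact sequences of $\cL$ whose terms lie in $\cH(A)$.
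\end{defin}

Following~\cite{RS15a}, let $\fh_\pj(A)$ be the span of the operators $\ell_{[M]}x^\perp$ with $M$ projective. The \emph{Cartan map} is the map to $H^+$ from the Grothendieck group of projective left modules.

\begin{theo}\label{theo:crossings}
Let $A$ be a tower of finite-dimensional superalgebras with crossings.
\begin{enumerate}
\item[(a)] The category $\cH(A)$ is monoidal and Krull--Schmidt, and it acts faithfully on $\cC$ by exact functors. The object $\Res_P\Ind_M$ is the direct sum, in $\cH(A)$, of the objects~\eqref{eq:pieces}. The morphism spaces are finite dimensional and are given by
\begin{equation}\label{eq:homs}
\HOM(\Ind_M\Res_P,\Ind_{M'}\Res_{P'})\cong\HOM_\cC(M,M'\star\Res_{P'}P^\vee).
\end{equation}
\item[(b)] The action on $H^+$ gives an isomorphism $\cK_0(\cH(A))_\kk\cong\fh(A)$. If all simple modules have type $\mathsf M$, the indecomposable objects are the $\Ind_M\Res_P$ with $M$ and $P$ indecomposable.
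\item[(c)] The subcategory $\cH_\pj(A)$ is monoidal. If the Cartan map is injective, its split Grothendieck ring, with scalars extended to $\kk$, is $\fh_\pj(A)$.
\end{enumerate}
\end{theo}

\begin{proof}
(a) Formula~\eqref{eq:homs} is a case of Lemma~\ref{lem:yoneda}. Thus $\cH(A)$ has finite-dimensional morphism spaces. It is closed under summands in an abelian category, so it is Krull--Schmidt.

Theorem~\ref{theo:weak} gives a natural isomorphism from the direct sum of the functors~\eqref{eq:pieces} to $\Res_P\Ind_M$. We check that it commutes with $\theta$. On the summand indexed by $(\alpha,\beta)$, evaluated at an $A_\lambda$-module $N$, it is given on generators by
\[
p\otimes m\otimes n\mapsto\pm\,p\otimes(1_\alpha\otimes\tau_{\mu-\alpha,\beta}\otimes1_{\lambda-\beta})\otimes(m\otimes n).
\]
Here $p\in P1_{\alpha,\beta}$, $m\in1_{\alpha,\mu-\alpha}M$ and $n\in1_{\beta,\lambda-\beta}N$, and the Koszul sign does not depend on $n$. Let $X$ be an $A_\xi$-module and $x\in X$. By~\eqref{eq:theta}, both composites from $T_M(P1_{\alpha,\beta})(N)\star X$ to $\Res_P(M\star N\star X)$ send $(p\otimes m\otimes n)\otimes x$ to
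\[
\pm\,p\otimes(1_\alpha\otimes\tau_{\mu-\alpha,\beta}\otimes1_{\lambda-\beta}\otimes1_\xi)\otimes(m\otimes n\otimes x),
\]
with the same sign. These elements generate the source, so the composites agree.

Each $P1_{\alpha,\beta}$ is a summand of a direct sum of outer tensor products. So the objects~\eqref{eq:pieces} lie in $\cH(A)$, by~\eqref{eq:T}. With~\eqref{eq:easy}, this shows that $\cH(A)$ is closed under composition.

(b) Every indecomposable object $Y$ is a summand of some $\Ind_M\Res_P$ with $M$ and $P$ indecomposable. Since $\Res_PP^\vee\cong\END(P)$, formula~\eqref{eq:homs} shows that the natural homomorphism
\[
\END(M)\otimes\END(P)\to\END(\Ind_M\Res_P)
\]
is bijective. Modulo a nilpotent ideal, this algebra has the form $D\otimes D'$ of Lemma~\ref{lem:clifford}. By lifting idempotents, we see that $Y\otimes U$ is a direct sum of shifts of $\Ind_M\Res_P$. If $D'=\F$, then $\Ind_M\Res_P$ is itself indecomposable.

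It follows that the map
\[
H^+\otimes H^-\to\cK_0(\cH(A))_\kk,\qquad[M]\otimes[P]\mapsto[\Ind_M\Res_P],
\]
is surjective. Its composite with the action on $H^+$ is an isomorphism onto $\fh(A)$, by Proposition~\ref{prop:double}.

(c) The product $\star$ and the functors $\Res_P$ preserve projective modules. So the argument in (a) shows that $\cH_\pj(A)$ is monoidal. Let $K^+$ be the Grothendieck group of projective left modules over $\kk$. As in (b), $K^+\otimes H^-$ surjects onto the split Grothendieck group. If the Cartan map is injective, then $K^+\otimes H^-\to\End_\kk H^+$ is injective with image $\fh_\pj(A)$.
\end{proof}

\section{Examples}\label{sec:examples}

For simplicity, we assume in this section that $\F$ is algebraically closed.

\begin{eg}[Wreath product, nilCoxeter and Hecke algebras]
The following towers have crossings:
\begin{itemize}
\item the algebras $B^{\otimes n}\rtimes S_n$, for any finite-dimensional graded superalgebra $B$, including the Sergeev superalgebras;
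\item the nilCoxeter graded superalgebras of~\cite[\S8]{RS15a};
\item the Hecke algebras of type $A$ at any parameter, including zero and roots of unity.
\end{itemize}
Indeed, each minimal representative for the double cosets of $S_{\nu_1}\times S_{\nu_2}$ and $S_\mu\times S_\lambda$ exchanges two adjacent blocks and fixes the other letters. We take $\tau_{\alpha,\beta}$ to be the basis element indexed by the exchange of two blocks of sizes $\alpha$ and $\beta$. The required bimodule isomorphisms are those in the proofs of~\cite[Props.~7.3 and~8.3]{RS15a} and~\cite[Prop.~4.3]{SY15}. They do not use a Frobenius structure.

In the first two cases $H^+$ is cocommutative, so Theorem~\ref{theo:crossings} categorifies the algebras considered in~\cite{RS15a}. For nilCoxeter algebras with generators of degree $(d,\epsilon)$, we have $\chi'(m,n)=mn(d,\epsilon)$. Taking $M=P=A_1$ gives
\[
\Res_P\Ind_M\cong\Ind_M\Res_P\{(d,\epsilon)\}\oplus\id,
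\]
which is the quantum Weyl relation. For $0$-Hecke algebras, $H^+$ is the commutative ring of quasisymmetric functions, and reversing the order of the generators exchanges the two conventions. We obtain a Krull--Schmidt categorification of the quasi-Heisenberg algebra of~\cite{SY15}.
\end{eg}

\begin{eg}[Quiver Hecke algebras]
By~\cite[Props.~2.16 and~2.18]{KL09}, the quiver Hecke algebras form a Mackey tower with $\chi'(\alpha,\beta)=(-\alpha\cdot\beta,0)$ and $\chi''=0$. They are infinite dimensional, and their Mackey filtrations need not split. Corollary~\ref{cor:weak} and Theorem~\ref{theo:main} apply to them. The case of one vertex is the nilHecke tower of~\cite{LL25}.
\end{eg}

\begin{eg}[Crystals]
The towers allowed in~\cite{RS15a} need not have crossings. To see this, we use the linearized category of crystals, considered for example in~\cite{Dav97}. The words of length $n$ in the positive integers form a $\mathfrak{gl}_\infty$-crystal. On the vector space with this basis, let $A_n$ be the span of the operators that map one connected component isomorphically onto another and kill the remaining components. Then $A_n$ is a product of matrix algebras indexed by the partitions of $n$, with sizes given by the numbers of standard tableaux.

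Concatenation of words makes $A$ a tower. The multiplicities for induction and restriction are the Littlewood--Richardson coefficients, so $H^+$ is the Hopf algebra of symmetric functions. Since all the algebras are semisimple, $A$ is strong and compatible in the sense of~\cite{RS15a}.

If $A$ had crossings, then $A_3$ would be generated by its two copies of $A_2$. These act diagonally on words, whereas $A_3$ is not commutative. Thus Theorem~\ref{theo:main} applies to this tower, while Theorem~\ref{theo:crossings} does not.
\end{eg}

\section{A tower with no categorification}\label{sec:counter}

We conclude by showing that the equivalent conditions of Theorem~\ref{theo:main} can fail. Let $B=\F[z]/(z^2)$, with $z$ even of degree one. Consider the tower
\[
A_n=B^{\otimes n}\otimes\F S_n,
\]
in which the two tensor factors commute. Each $A_n$ is a symmetric Frobenius algebra with top degree $n$, so~(S1) holds by~\cite[Prop.~6.7]{RS15a}. Since $B^{\otimes n}$ is local, the Grothendieck groups, with their products, coproducts and pairing, are those of the symmetric groups. Hence $A$ is dualizing and compatible, with $\chi=0$.

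\begin{prop}
For this tower, $\fh(A)$ has no categorification, in either convention.
\end{prop}

\begin{proof}
Let $L=\F$ be the simple module over $A_1=B$. If condition~(a) of Theorem~\ref{theo:main} held, we would have
\[
[\Res_B\Ind_L]=[\Ind_L\Res_B]+[\id].
\]
Restrict these functors to $B$-modules. There, $\Ind_L\Res_B$ is the functor $F_0$ that replaces the action of $z$ by zero. The functor $\Res_B\Ind_L$ is $F_0\oplus F_0$ in the right-hand convention, and $\id\oplus\id$ in the left-hand one. In both cases we obtain $[F_0]=[\id]$ in the Grothendieck group of exact $\cV$-linear endofunctors of the bounded derived category of $B$.

We separate these two classes by an additive invariant. Let $t\colon L\to L\{1\}[1]$ be the class of the extension $0\to L\{1\}\to B\to L\to0$, where $\{n\}$ abbreviates $\{(n,0)\}$. The space $\Hom(L,L\{(n,\epsilon)\}[i])$ is zero unless $\epsilon=0$ and $n=i\ge0$, in which case it has basis $t^i$. For an endofunctor $F$, define
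\[
V_i(F)=\colim_j\Hom\big(L,F(L\{j\}[j])[i]\big),
\]
with transition maps induced by $F(t)$. Cofiber sequences of functors give long exact sequences of the $V_i$.

We have $F(L\{j\}[j])\simeq F(L)\{j\}[j]$, and $F(L)$ is a finite iterated extension of objects $L\{(a,\epsilon)\}[b]$. For every $j$, each of these contributes at most one dimension, and only when $i=a-b$. So $\bigoplus_iV_i(F)$ is finite dimensional, and $e(F)=\sum_i(-1)^i\dim V_i(F)$ depends only on $[F]$. Now $e(\id)=1$. On the other hand, $F_0$ factors through $\cV$, where $t$ becomes zero. Hence $e(F_0)=0$, a contradiction.
\end{proof}

The same proof excludes an additive or exact categorification that acts on $\cC$ by exact functors, since such an action would also force the relation in $\cK_0(\cE(A))$.

\end{document}
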